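# The Nash region of the linear deterministic interference channel with noisy feedback: a short proof and a correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quintero, Perlaza, Gorce and Poor state that the $\eta$-Nash region $\mathcal N_\eta$ of this channel is the intersection of the capacity region $\mathcal C$ with a box $\mathcal B_\eta$. We give a short, self-contained proof that $\mathcal C\cap\mathcal B_\eta$ is exactly the region of the equilibria that do not rely on threats. In particular, it is always contained in $\mathcal N_\eta$. The reverse inclusion is false in general, because a transmitter with feedback can detect a deviation and answer by jamming. We give an explicit counterexample, determine $\mathcal N_\eta$ for all parameters, and so prove the stated equality in every case where it is true.

## 1. Introduction

**Previous results.** Berry and Tse [3] found the Nash region of the two-user linear deterministic interference channel without feedback. Perlaza, Tandon, Poor and Han [4] treated perfect feedback, and [5] treated symmetric channels with noisy feedback. For arbitrary parameters and all $\eta>0$, Theorem 1 of Quintero, Perlaza, Gorce and Poor [1] states that
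$$\mathcal N_\eta=\mathcal C\cap\mathcal B_\eta. \tag{1}$$

Their argument uses the capacity theorem of [6] and a four-layer block-Markov superposition code with backward decoding. It then projects a system of fourteen inequalities in ten rates onto the plane. The proofs of its six lemmas are deferred to a report [2], which I have not seen. I know of no later proof or correction.

**What is new.**

1. Statement (1) cannot be proved in full, because it is false for some parameters (Section 3). The step that fails is the upper bound on the rates, Lemma 2 of [1].
2. The inclusion $\supseteq$ in (1) always holds, and equality always holds for threat-free equilibria (Theorem 1). Section 4 gives a short proof.
3. Theorem 2 gives the true region $\mathcal N_\eta$. Its corollary says exactly when (1) holds as stated.

**Why the proof is simpler.** We add one variable per user, the entropy rate $\sigma_i$ of the interference it causes. Five inequalities in $(R,\sigma)$ per user then serve both the converse and the construction, and we never eliminate $\sigma$. The code is a single random linear code, analysed by one union bound. An equilibrium is found by making $\sigma_1+\sigma_2$ as large as possible. The only outside results used are Fano's inequality and Shannon's point-to-point coding theorem. Even the capacity theorem of [6] is not needed.

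**Borrowed ideas.** Saturating the rival's receiver with dummy bits, and deviating by coding across blocks, come from [3]. The analysis of the code follows the cut arguments of network coding [7, 8]. Trigger strategies are classical [9] and were applied to spectrum sharing in [10]. Lemma 1 uses Shtarkov's normalization [11].

## 2. Model and results

Throughout, $\{i,j\}=\{1,2\}$ and logarithms are binary.

### The channel

The channel has nonnegative integer parameters $(\overrightarrow n_{11},\overrightarrow n_{22},n_{12},n_{21},\overleftarrow n_{11},\overleftarrow n_{22})$. Put
$$a_i=\overrightarrow n_{ii},\qquad c_i=n_{ji},\qquad m_i=\max(a_i,c_j),\qquad h_i=(m_i-\overleftarrow n_{ii})^+ .$$

The input $X_i$ is a column of $\max(m_1,m_2)$ bits, called levels and numbered from the top. Let $S_i$ be its top $c_i$ levels. The output $Y_i\in\mathbb F_2^{m_i}$ is the sum of $S_j$ and the top $a_i$ levels of $X_i$, aligned at the bottom. Transmitter $i$ learns $Y_i$ without its bottom $h_i$ levels, and can use this after a fixed delay $d\ge1$.

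We use the following counts.

- The top $\ell_i=m_i-c_j$ levels of $X_i$ arrive *clean* at receiver $i$.
- The $p_i=(a_i-c_i)^+$ levels of $X_i$ just below $S_i$ are *private*. They reach only receiver $i$, on its bottom $p_i$ levels.
- Put $g_i=\min(c_j,h_i)$ and $t_j=c_j-g_i$. Since transmitter $i$ knows its own input, its feedback amounts to *overhearing* $T_j$, the top $t_j$ levels of $X_j$.

Finally, put
$$e_i=t_j+\max(p_i,g_i)=\max(p_i+t_j,\;c_j),\qquad D_i=m_i-e_i=\ell_i-(p_i-g_i)^+ .$$
Then $D_i\le\ell_i$. Also $D_i\le c_i$, because $a_i\le c_i+p_i$ and $c_j\le e_i$.

The box $\mathcal B_\eta$ of [1] is given by $L_i\le R_i\le U_i$, where $L_i=(\ell_i-\eta)^+$ and
$$U_i=m_i-\Big(\min(\ell_j,c_j)-\big(\min(p_j,c_i)-h_j\big)^+\Big)^++\eta\;=\;m_i-D_j^++\eta .$$
The last equality is clear if $\ell_j=0$. Otherwise it follows from the identities $\min(\ell_j,c_j)=\ell_j-(p_j-c_i)^+$ and $(p_j-c_i)^++(\min(p_j,c_i)-h_j)^+=(p_j-g_j)^+$.

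### The game

A strategy of user $i$ specifies a block length $N_i$, a number $M_i$ of uniform message bits, randomness shared by transmitter $i$ and receiver $i$, a causal encoder and a decoder. The payoff $u_i$ is $M_i/N_i$ if the average bit error probability is below $\epsilon<1/2$, and is $0$ otherwise. An *$\eta$-equilibrium* is a pair of strategies from which neither user can gain more than $\eta$ by deviating.

We adopt two conventions from [3].

First, a strategy is repeated in consecutive blocks with fresh messages and randomness. Everything restarts after a *period* of $N_1N_2$ channel uses, and errors are averaged over a period. Section 3 shows that (1) also fails without repetition.

Second, regions are closed, as they must be for (1) to make sense, since payoffs are rational. Thus $\mathcal C$ is the set of limits of payoff pairs as $\epsilon\to0$, and $\mathcal N_\eta$ is the set of such limits along $\eta$-equilibria. The equilibria we construct have zero error and work for all sufficiently small $\epsilon$.

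One further notion is not in [1]. In a *concealed* deviation, the deviating transmitter also chooses what the other transmitter overhears, regardless of what it really sends. An $\eta$-equilibrium is *threat-free* if no concealed deviation gains more than $\eta$ either. Let $\mathcal N^\circ_\eta\subseteq\mathcal N_\eta$ be the region of these equilibria.

### Results

**Theorem 1.** For all parameters and all $\eta>0$,
$$\mathcal C\cap\mathcal B_\eta=\mathcal N_\eta^\circ\subseteq\mathcal N_\eta .$$

**Theorem 2.** Let $\gamma_i=(a_i+t_j-m_i)^+$. For all parameters and all $\eta>0$,
$$\mathcal N_\eta=\big\{R\in\mathcal C:\ L_i\le R_i\le U_i+\min(\gamma_i,\ e_1+e_2-R_1-R_2)\ \text{ for } i=1,2\big\}.$$

**Corollary.** Equality (1) holds if and only if, for each $i$ with $\gamma_i>0$, no point of $\mathcal C$ has both $R_i>U_i$ and $R_j\ge L_j$.

## 3. A bound on deviations, and the counterexample

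Let $\xi_i$ denote all the messages and randomness of user $i$ in one period. Then $\xi_1$ and $\xi_2$ are independent. Inside entropies, signals are taken over a whole period. Let $H_b$ be the binary entropy function. Fano's inequality, applied to each message bit, and the concavity of $H_b$ give
$$(1-H_b(\epsilon))\,u_i\le r_i:=\frac{I(\xi_i;Y_i)}{N_1N_2}. \tag{2}$$

**Lemma 1.** Fix a strategy of user $j$. Suppose that, whatever deterministic causal rule transmitter $i$ follows during one block of user $j$, each output sequence $y$ at receiver $i$ has probability at most $\beta(y)$. Put $\Sigma=\sum_y\beta(y)$. Then every strategy of user $i$ satisfies
$$(1-H_b(\epsilon))\,u_i\le \frac{\log\Sigma}{N_j}.$$
If the hypothesis covers concealed rules, the conclusion covers concealed deviations.

*Proof.* A period consists of $K=N_i$ blocks of user $j$. Given $\xi_i$ and the earlier outputs, transmitter $i$ follows a deterministic rule in each of them. Hence
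$$\Pr(y_1,\dots,y_K\mid\xi_i)\le\Sigma^K\,Q(y_1,\dots,y_K),$$
where $Q$ is the product of $K$ copies of the distribution $\beta/\Sigma$. Therefore
$$I(\xi_i;Y_i)\le\mathbb E\log\frac{\Pr(Y_i\mid\xi_i)}{Q(Y_i)}\le K\log\Sigma .$$
Now apply (2). ∎

When applying the lemma, note that under a deterministic rule $Y_i$ determines $X_i$, and hence $S_j$.

### A counterexample to (1)

Take the parameters $(1,2,1,1,1,0)$. Write $x$ for the top bit of $X_1$, and write $X_2=(v,w)$. Then
$$Y_1=x+v,\qquad Y_2=(v,\;w+x).$$
Transmitter 1 overhears $v$, and transmitter 2 overhears nothing. Here $U_1=\eta$, so (1) asserts that $R_1\le\eta$ throughout $\mathcal N_\eta$.

Let both users take block length $2k$, with $k>d$.

- In the first half, user 1 sends $k$ uncoded message bits and user 2 is silent.
- In the second half, user 2 sends $2k$ uncoded message bits. User 1 is silent, unless $v=1$ occurred in the first $k-d$ uses. In that case it sends fresh random bits.

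The payoffs are $(\tfrac12,1)$, with no errors.

If user 1 deviates, $Y_1$ still determines the $k$ uniform bits $v$ of the second half. So Lemma 1 applies with $\beta=2^{-k}$ and $\Sigma=2^k$.

If user 2 deviates, $Y_2$ determines all the bits $x$ and shows whether jamming was triggered. Take $\beta=2^{-k}$ on the $2^{3k+d}$ outputs that do not trigger it. Take $\beta=2^{-2k}$ on the others, of which there are at most $2^{4k}$. Then $\Sigma\le2^{2k+d+1}$.

So the two users can earn at most $\frac12$ and $1+\frac{d+1}{2k}$ respectively, divided by $1-H_b(\epsilon)$. Thus $(\tfrac12,1)\in\mathcal N_\eta$ for every $\eta>0$, and **(1) is false for $\eta<\frac12$.**

Read literally, [1] has each user fall silent after a single block. This does not rescue (1). User 1 could then earn nearly $1$ by outlasting user 2, so every $\eta$-equilibrium would have $R_1\ge1-\eta$. Yet $(0,1)\in\mathcal C\cap\mathcal B_\eta$.

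## 4. Proof of Theorem 1

Call a nonnegative vector $(R,\sigma)=(R_1,R_2,\sigma_1,\sigma_2)$ *feasible* if, for $i=1,2$,
$$\begin{aligned}
\sigma_j&\le c_j, &&\text{(F1)}\\
R_i&\le\max(a_i,t_i), &&\text{(F2)}\\
R_i&\le\sigma_i+p_i, &&\text{(F3)}\\
R_i+\sigma_j&\le m_i, &&\text{(F4)}\\
R_i+\sigma_j&\le\sigma_i+e_i. &&\text{(F5)}
\end{aligned}$$
The feasible set is compact and convex, and lowering $R$ preserves feasibility. The point $(\ell,c)=(\ell_1,\ell_2,c_1,c_2)$ is feasible, with equality in (F4).

### Every code gives a feasible point

**Lemma 2.** Take any pair of strategies, with period $N$. Put $\sigma_i=H(S_i\mid\xi_j)/N$ and $\delta_j=t_j-H(T_j)/N\ge0$. Then $(r,\sigma)$ is feasible, and
$$H(Y_i)/N=r_i+\sigma_j\le\sigma_i+e_i-\delta_j. \tag{3}$$

*Proof.* (F1) is clear. Given $\xi_i$, each of $Y_i$ and $S_j$ determines $X_i$ by running the encoder, and hence determines the other. So $H(Y_i\mid\xi_i)=N\sigma_j$. This gives the equality in (3), and (F4).

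By independence, any signal $A$ satisfies $I(\xi_i;A)\le I(\xi_i;A\mid\xi_j)\le H(A\mid\xi_j)$. We use this twice.

First take $A=Y_i$. Given $\xi_j$, the signal $T_i$ determines $X_j$. So $Y_i$ is then determined by the top $\max(a_i,t_i)$ levels of $X_i$, and also by $S_i$ together with the $p_i$ private levels. This gives (F2) and (F3).

Next take $A=(S_i,T_j)$. This pair is determined by $(\xi_j,S_i)$, and also by $(\xi_i,T_j)$. Hence
$$H(A)=I(\xi_i;A)+H(A\mid\xi_i)\le N\sigma_i+H(T_j).$$
The pair $A$ determines all but the bottom $\max(p_i,g_i)=e_i-t_j$ levels of $Y_i$. This gives the inequality in (3), and (F5). ∎

### Every feasible point gives a code

**Lemma 3.** Let $(R,\sigma)$ be feasible. There is a sequence of zero-error strategy pairs, with rates tending to $R$, against which every deviation of user $i$, concealed or not, satisfies
$$(1-H_b(\epsilon))\,u_i\le m_i-\sigma_j+o(1).$$

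*Proof.* **The code.** Let $k\to\infty$ and use block length $N=k+\lceil\sqrt k\,\rceil$. Put $\rho_i=(R_i-\sigma_i)^+$. User $i$ holds two uniform strings:

- $P_i$ consists of $\lfloor k\rho_i\rfloor$ message bits.
- $V_i$ consists of $\lfloor k\min(R_i,\sigma_i)\rfloor$ message bits and $\lfloor k(\sigma_i-R_i)^+\rfloor$ dummy bits. The dummy bits are known to receiver $i$.

At time $n$, transmitter $i$ sends
$$X_{i,n}=G_{i,n}(V_i,T_{j,1},\dots,T_{j,n-d})+G'_{i,n}P_i .$$
Here $G_{i,n}$ is a linear map into all levels, and $G'_{i,n}$ is a linear map into the private levels. Choose all these maps independently and uniformly at random.

**Decoding.** The sequence $Y_i$ is a linear function of $(V_i,V_j,P_i)$. So it suffices that $Y_i\neq0$ for every nonzero triple in which the dummy bits of $V_i$ are zero.

Fix such a triple. Call a transmitter *active* at time $n$ if the argument of its map $G$ is nonzero. An active transmitter stays active, and its input is uniform given the past.

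In each state below, the listed event has probability $2^{-\mu}$ given the past. The last column bounds the total length, divided by $k$, of the free bits of a triple that *starts* in that state.

| Row | Active | Event at time $n$ | $\mu$ | Rate |
|---|---|---|---|---|
| 1 | neither | $Y_{i,n}=0$ | $p_i$ | $\rho_i$ |
| 2 | only $i$ | $Y_{i,n}=0,\ T_{i,n}=0$ | $\max(a_i,t_i)$ | $R_i$ |
| 3 | only $j$, with $P_i=0$ | $Y_{i,n}=0,\ T_{j,n}=0$ | $c_j$ | $\sigma_j$ |
| 4 | only $j$, with $P_i\ne0$ | $Y_{i,n}=0,\ T_{j,n}=0$ | $e_i$ | $\sigma_j+\rho_i$ |
| 5 | both | $Y_{i,n}=0$ | $m_i$ | $\sigma_j+R_i$ |

For row 4, note that $T_{j,n}=0$ has probability $2^{-t_j}$, and that $Y_{i,n}$ is then uniform on its bottom $\max(p_i,g_i)$ levels.

By feasibility, the rate in each row is at most $\nu=\min(\mu,m_i)$. So fewer than $2^{k\nu}$ nonzero triples start in that row, and none do if $\nu=0$.

Let $\tau$ be the first time at which the signal $T$ named in the starting row is nonzero. Put $\tau=N+1$ if this never happens or if no $T$ is named. The state is the starting row before time $\tau$, and is row 5 from time $\tau+d$ on. Hence, for each $s$,
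$$\Pr(Y_i=0,\ \tau=s)\le2^{-\nu(N-d)} .$$
The probability that some triple starting in this row gives $Y_i=0$ is therefore at most $(N+1)2^{-\nu(N-k-d)}$, which tends to $0$ when $\nu>0$. So for large $k$ we can fix maps that work at both receivers.

**Deviations.** Fix a deterministic rule for transmitter $i$, possibly concealed. Then $Y_i$ determines both $S_j$ and what transmitter $j$ overhears.

Suppose two values of $V_j$, with difference $v$, give the same $Y_i$. By subtraction, the top $c_j$ levels of $G_{j,n}(v,0,\dots,0)$ vanish for all $n$. By induction on $n$, the triple $(0,v,0)$ then gives $X_i=0$ and $Y_i=0$ in the original code. Hence $v=0$.

So $Y_i$ determines $V_j$, and Lemma 1 applies with $\beta=2^{-|V_j|}$, where $|V_j|$ is the length of $V_j$. Finally, $|V_j|/N\to\sigma_j$. ∎

Lemmas 2 and 3, with (2) and compactness, show that
$$\mathcal C=\{R:\ (R,\sigma)\text{ is feasible for some }\sigma\}. \tag{4}$$

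### The inclusion $\mathcal C\cap\mathcal B_\eta\subseteq\mathcal N^\circ_\eta$

Let $R\in\mathcal C\cap\mathcal B_\eta$. Choose a feasible $(R,\sigma)$ with $\sigma_1+\sigma_2$ maximal. We claim that
$$m_i-\sigma_j\le R_i+\eta\qquad(i=1,2). \tag{5}$$

Suppose instead that $R_i+\sigma_j<m_i-\eta$. Since $R_i\ge\ell_i-\eta$, we get $\sigma_j<c_j$. So only (F5) can stop $\sigma_j$ from growing, and it must be tight:
$$\sigma_i=R_i+\sigma_j-e_i<D_i-\eta .$$
It follows that $\sigma_i<c_i$. Since $R_j\le U_j$, it also follows that $R_j+\sigma_i<m_j$. Thus (F1) and (F4) are slack for both users. Raising $\sigma_1$ and $\sigma_2$ by the same small amount now preserves feasibility, a contradiction. This proves (5).

Moving $(R,\sigma)$ an arbitrarily small fraction of the way towards $(\ell,c)$ keeps it feasible and makes (5) strict. The codes of Lemma 3 are then threat-free $\eta$-equilibria for large $k$ and all small $\epsilon$. Since $\mathcal N^\circ_\eta$ is closed, it contains $R$.

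### The inclusion $\mathcal N^\circ_\eta\subseteq\mathcal C\cap\mathcal B_\eta$

**Lemma 4.** Consider an $\eta$-equilibrium with period $N$.

(a) If it is threat-free and $\ell_j>0$, then $H(Y_j)\ge N(m_j-\eta)$.

(b) If $\ell_j>t_j$, then $H(Y_j\mid T_j)\ge N(m_j-t_j-\eta)$.

*Proof.* In both cases $a_j=m_j$. Let transmitter $j$ run its old encoder and add a signal $Z$ to the result. In case (a), $Z$ uses levels $1,\dots,a_j$, and transmitter $i$ is made to overhear the old $T_j$. In case (b), $Z$ uses only levels $t_j+1,\dots,a_j$, which are not overheard.

Either way, both old encoders behave as before, and receiver $j$ gets the old $Y_j$ plus $Z$. From period to period this is a memoryless additive-noise channel with input $Z$. In case (a) its capacity is $Nm_j-H(Y_j)$. In case (b) the top $t_j$ levels of $Y_j$ equal $T_j$, so its capacity is $N(m_j-t_j)-H(Y_j\mid T_j)$.

By Shannon's coding theorem, user $j$ can send extra bits at any rate below this capacity with arbitrarily small error probability. The receiver then subtracts $Z$ and decodes the old messages, and the overall bit error probability stays below $\epsilon$. If the old payoff was $0$, the old messages are instead replaced by random bits and not counted. The gain cannot exceed $\eta$, so the capacity is at most $N\eta$. ∎

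User $i$ can always earn $\ell_i$ by sending uncoded bits on its clean levels. So $u_i\ge L_i$ in every $\eta$-equilibrium.

Now take a threat-free one, with $\sigma$ as in Lemma 2. If $D_j>0$, then Lemma 4(a) and (3) give $m_j-\eta\le\sigma_j+e_j$. Hence in all cases $\sigma_j\ge D_j^+-\eta$, and
$$r_i\le m_i-\sigma_j\le U_i .$$
Letting $\epsilon\to0$ in (2) completes the proof of Theorem 1. ∎

## 5. Proof of Theorem 2

We first note two facts about any $R\in\mathcal C$. Adding the two inequalities (F5) gives $R_1+R_2\le e_1+e_2$. Also,
$$R_i>U_i\quad\Longrightarrow\quad D_j>0,\quad m_j=a_j,\quad R_i\le a_i. \tag{6}$$
Indeed, $R_i\le m_i$ forces $D_j>0$, so $\ell_j>0$ and $m_j=a_j\le c_j+p_j\le c_j+e_j-t_i$. Thus $t_i\le c_j-D_j<U_i<R_i$, and (F2) gives $R_i\le a_i$.

### Converse

Let $R\in\mathcal N_\eta$. We already know that $R\in\mathcal C$ and $R_i\ge L_i$. It remains to show that
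$$R_i\le U_i+\gamma_i,\qquad 2R_i+R_j\le U_i+e_1+e_2. \tag{7}$$
Both are clear if $R_i\le U_i$. So assume $R_i>U_i$, and use (6).

*Case $t_j\ge D_j$.* Here $R_i\le a_i\le a_i+t_j-D_j\le U_i+\gamma_i$. Adding (F3) and (F4) for $i$ to (F5) for $j$ gives $2R_i+R_j\le m_i+p_i+e_j$. Since $p_i\le e_i-t_j\le e_i-D_j$, the second bound follows.

*Case $t_j<D_j$.* Take any $\eta$-equilibrium, with the notation of Lemma 2. Lemma 4(b) gives $H(Y_j)/N\ge m_j-\delta_j-\eta$. By (3), $\sigma_j\ge D_j-\delta_j-\eta$, and so
$$r_i=H(Y_i)/N-\sigma_j\le U_i+\big[H(Y_i)/N+\delta_j-m_i\big].$$
We bound the bracket in two ways.

- $T_j$ determines all but the bottom $\max(a_i,g_i)$ levels of $Y_i$. So the bracket is at most $t_j+\max(a_i,g_i)-m_i=\gamma_i$.
- The bracket is at most $\delta_j$. Adding (3) for the two users gives $\delta_j\le e_1+e_2-r_1-r_2$.

Thus $r$ satisfies (7). Letting $\epsilon\to0$ in (2) shows that $R$ does too.

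### Achievability

Let $R$ lie in the region of Theorem 2. By Theorem 1 and symmetry, we may assume that $\kappa=R_1-U_1>0$. We make user 2 leave $\kappa$ levels empty on average, and let user 1 enforce this as in Section 3.

Put $b=m_1-a_1$. From $0<\kappa\le\gamma_1$ we get $b+\kappa\le t_2$. From (6) we get $b+\kappa=R_1-a_1+D_2-\eta\le\ell_2$.

**Muting.** Let $\kappa_n=\lfloor n\kappa\rfloor-\lfloor(n-1)\kappa\rfloor$. In the code of Lemma 3, set levels $b+1,\dots,b+\kappa_n$ of $X_{2,n}$ to zero. Since $b+\lceil\kappa\rceil\le\min(t_2,\ell_2)$, these levels are overheard by transmitter 1 and arrive clean at receiver 2. At receiver 1 they land among the $a_1$ levels covered by $X_1$.

So in the table, $\mu$ drops by $\kappa_n$ in rows 3 and 4 for $i=1$, and in rows 2 and 5 for $i=2$. It is otherwise unchanged. On any time interval, $\sum\kappa_n$ is within $1$ of $\kappa$ times the length. Replacing $\kappa_n$ by $\kappa$ therefore costs at most a factor $4$ in the union bound.

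The proof of Lemma 3 thus applies whenever $(R,\sigma)$ is feasible and
$$\sigma_2\le c_2-\kappa,\qquad R_1+\sigma_2\le\sigma_1+e_1-\kappa,\qquad R_2+\sigma_1\le m_2-\kappa. \tag{8}$$
The last inequality also covers row 2, because $m_2=a_2$.

**Choice of $\sigma$.** Take
$$\sigma_2=m_1-R_1=D_2-\eta-\kappa,\qquad \sigma_1=\min(c_1,\ \sigma_2+e_2-R_2),$$
and note that $\sigma_2+e_2=m_2-\eta-\kappa$.

By (4), some $(R,\sigma^0)$ is feasible. Its inequalities give $\sigma_2\ge\sigma_2^0$, and then $\sigma_1\ge\sigma_1^0$. So $\sigma$ is nonnegative and (F3) holds.

The remaining conditions are immediate, except for the middle one in (8), which also implies (F5) for $i=1$. It reads $m_1+\kappa\le\sigma_1+e_1$. If $\sigma_1=c_1$, it holds because
$$m_1+\kappa\le a_1+t_2\le c_1+p_1+t_2\le c_1+e_1 .$$
Otherwise it is exactly the hypothesis $\kappa\le e_1+e_2-R_1-R_2$.

Since $R_2\ge\ell_2-\eta$, this choice also satisfies
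$$m_1-\sigma_2\le R_1+\eta,\qquad \max(\ell_2,\ m_2-\kappa-\sigma_1)\le R_2+\eta. \tag{9}$$
Move $(R,\sigma,\kappa)$ slightly towards $(\ell,c,0)$. This preserves feasibility, (8) and the bounds on $b+\kappa$, and it makes (9) strict.

**The threat.** User 2 plays the muted code, of length $N$. A block of user 1 consists of $K$ rounds of that code. If a muted level is first nonzero in round $\tau$, then user 1 sends fresh uniform bits on all levels in rounds $\tau+2,\dots,K$. This is causal once $N\ge d$.

The deviations of user 1 are bounded as in Lemma 3. For user 2 we apply Lemma 1. The muted levels arrive clean, so $Y_2$ determines $\tau\in\{1,\dots,K,\infty\}$. Let $\beta$ be the product of the following bounds on the conditional probability of each round's output.

| Round | Probability at most | Number of outputs at most |
|---|---|---|
| before $\tau$ | $2^{-\lvert V_1\rvert}$ | $2^{Nm_2-\lfloor N\kappa\rfloor}$ |
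| $\tau$ and $\tau+1$ | $1$ | $2^{Nm_2}$ |
| after $\tau+1$ | $2^{-Nc_1}$ | $2^{Nm_2}$ |

Summing over the $K+1$ values of $\tau$ gives
$$\frac{\log\Sigma}{KN}\le\max\Big(\ell_2,\ m_2-\frac{\lfloor N\kappa\rfloor+|V_1|}{N}\Big)+\frac{2m_2+\log(K+1)}{K}.$$
As $N,K\to\infty$, the right side tends to $\max(\ell_2,\,m_2-\kappa-\sigma_1)$. By the strict form of (9), we have $\eta$-equilibria for large $N,K$ and all small $\epsilon$. Since $\mathcal N_\eta$ is closed, it contains the original $R$. ∎

### Proof of the corollary

If the stated condition holds, the region of Theorem 2 lies in $\mathcal B_\eta$, and (1) follows from Theorem 1. This direction uses only the converse half of Theorem 2.

Suppose the condition fails for $i$. By (4), $\mathcal C$ contains $(R_i,R_j)=(U_i+s,L_j)$ for some $0<s\le1\le\gamma_i$. Hence $e_1+e_2\ge U_i+s+L_j$. Also $U_1\ge L_1$ and $U_2\ge L_2$, because $D_j\le c_j$ for both users. By Theorem 2, the point $(U_i+s/2,L_j)$ lies in $\mathcal N_\eta$. It is not in $\mathcal B_\eta$. ∎

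### Examples

- If $\overleftarrow n_{ii}\le|\overrightarrow n_{ii}-n_{ij}|$ for both users, then $\gamma_1=\gamma_2=0$ and (1) holds. This includes the case without feedback [3].
- With perfect feedback, $D_j=\ell_j-p_j$. By (F3) and (F4), $R_i\le m_i+p_j-R_j$, so on $\mathcal C$ the bound $R_j\ge L_j$ implies $R_i\le U_i$. Thus (1) holds, in agreement with [4].
- The channel $(7,6,4,4,5,0)$ is used as an illustration in [1]. It has $U_1=5+\eta$, $\gamma_1=2$ and $e_1+e_2=9$. The point $R=(6,2)$ is feasible with $\sigma=(3,1)$, so it lies in $\mathcal N_\eta$ by Theorem 2. Hence (1) fails there for $\eta<1$.
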